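\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\epsilon}
\newcommand{\G}{\Gamma}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tF}{\tilde F}
\newcommand{\sF}{\slashed{F}}
\newcommand{\stF}{\slashed{\tilde F}}

\begin{document}

\begin{center}
{\LARGE\bf Generalised Geometry for M-Theory\\[2mm] on Eight-Manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
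\end{center}
\vskip 1cm

\begin{abstract}\noindent
On manifolds of dimension $n\le7$, M-theory has a generalised geometry with an action of $E_n$, and supersymmetric Minkowski backgrounds are its torsion-free special structures. Here the case $n=8$ is settled for any amount of supersymmetry. The $E_8$ extended tangent bundle, its bracket and its torsion are defined globally on any oriented 8-manifold with flux. The $N$ Killing spinors of a warped Minkowski or anti-de Sitter background are shown to define a $Spin(16-N)$ structure with constant singlet torsion, and conversely. Besides the AdS mass, the torsion contains a 4-form on the space of Killing spinors. For Minkowski backgrounds this form defines a Euclidean 3-Lie algebra, which determines all the torsion-free structures. It vanishes for $N\le3$, but there are examples with $N=4,5,6,8$ for which it does not, so that the special holonomy theorem for $n\le7$ is false for $n=8$.
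\end{abstract}

\newpage

\section{Introduction}

In generalised geometry \cite{Hitchin,Gualtieri}, a metric and a 2-form gauge field are combined into one structure on $T\oplus T^*$. Hull \cite{Hull} found the counterpart for M-theory on a manifold of dimension $n\le7$. It has an extended tangent bundle with an action of $E_n$, which the bosonic fields reduce to the maximal compact subgroup $H_n$, and an extended spin bundle for the double cover $\tilde H_n$. He also related supersymmetry to special structures on these bundles. The bracket, connections and field equations were supplied in \cite{PW,CSW}. The relation with supersymmetry was then made precise by Coimbra, Strickland-Constable and Waldram \cite{CSW4} for one Killing spinor, and by Coimbra and Strickland-Constable \cite{CS} for any number. The Killing spinors of a warped Minkowski background define a torsion-free structure whose group is their stabiliser in $\tilde H_n$, and every such structure arises in this way. For anti-de Sitter backgrounds, the torsion is instead a constant singlet \cite{CSAdS}. These theorems all require $n\le7$.

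The last finite-dimensional case, $n=8$, governs compactifications to three dimensions. The dual graviton appears here, and it obstructs the usual algebroid description (see e.g.\ \cite{OO}). The local theory is understood through exceptional field theory. Hohm and Samtleben added a constrained gauge parameter \cite{HS}, and showed that the resulting bracket is a Leibniz bracket derived from a coadjoint action \cite{HS2}. Torsion and connections were studied in \cite{CR,Rovere}, the $SO(16)$-covariant supersymmetry transformations were found in \cite{BS}, and $G$-structures were used to build consistent truncations in \cite{GM}. Supersymmetric backgrounds on 8-manifolds have meanwhile been analysed with conventional $G$-structures \cite{MS,BL,Ashmore,AS}. To my knowledge, it has not been determined which $E_8$ structures they correspond to.

This paper answers that question, with the result shown in table \ref{tab1}. Let $M$ be the internal 8-manifold of a warped background with exactly $N$ Killing spinors. (For AdS$_3$ both chiralities are counted if they are orthogonal, as they always are on closed $M$. Otherwise each chirality is treated separately.) The following will be shown.
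\begin{enumerate}
\item The Killing spinors define a $Spin(16-N)$ structure whose intrinsic torsion is a constant singlet, consisting of the AdS mass and a 4-form $\Omega\in\Lambda^4\R^N$. Conversely, any structure with torsion of this kind is defined by Killing spinors.
\item For a Minkowski background, $\Omega$ is a sum of non-zero multiples of the volume forms of $k$ orthogonal 4-planes, with $k\le2$. A torsion-free $Spin(16-r)$ structure exists if and only if $r\le N-2k$.
\item There are Minkowski backgrounds with $(N,k)=(4,1),(5,1),(6,1),(8,2)$.
\end{enumerate}
Thus the theorem of \cite{CS} extends to $n=8$ when $N\le3$, and the threshold is sharp. The first statement also shows that every supersymmetric background has the kind of structure from which consistent truncations are constructed in \cite{GM}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|cccc|}
\hline
$n$ & $\tilde H_n$ & Stabiliser of $N$ spinors & Intrinsic torsion & \\
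\hline
6 & $Sp(4)$ & $Sp(4-N)$ & $0$ & \cite{CS}\\
7 & $SU(8)$ & $SU(8-N)$ & $0$ & \cite{CS}\\
8 & $Spin(16)$ & $Spin(16-N)$ & constant $\Omega\in\Lambda^4\R^N$ & section \ref{special}\\
\hline
\end{tabular}
\caption{The special structures of Minkowski backgrounds with $N$ Killing spinors on an $n$-dimensional manifold.}\label{tab1}
\end{center}
\end{table}

The idea of controlling the torsion through the action of spinor bilinears on the Killing spinors is taken from \cite{CS}. That three-dimensional Poincar\'e supersymmetry admits non-central extensions, and that M-theory realises them, is also known \cite{LM}; a 4-form appears too in the deformation theory of this superalgebra \cite{dMF}. The new result is that, for an arbitrary background, this 4-form and the AdS mass are the whole of the intrinsic torsion. Sections \ref{algebra} and \ref{bundles} put the local formulae of \cite{HS,HS2,CR} in the global form needed for the proof, and section \ref{susy} matches them directly with eleven-dimensional supergravity. Type IIB, massive IIA and non-geometric backgrounds will not be considered.

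\section{The Structure of $E_8$}\label{algebra}

\subsection{Decomposition under $GL(8,\R)$}

Let $\fe$ be the split real Lie algebra of type $E_8$, with invariant form $\la\,,\ra$ normalised so that roots have norm 2. It has a grading $\fe=\fe_{-3}\oplus\dots\oplus\fe_3$ with
\begin{equation}
\fe_0=\mathfrak{gl}(8),\quad \fe_1=\Lambda^3T^*,\quad \fe_2=\Lambda^6T^*,\quad \fe_3=T^*\otimes L,\quad \fe_{-\ell}=\fe_\ell^*
\end{equation}
where $L=\Lambda^8T^*$ and the bracket of two 3-forms is their wedge product. Write $\fn=\fe_1\oplus\fe_2\oplus\fe_3$.

The weights $\lambda_a$ of $T^*$ satisfy $(\lambda_a,\lambda_b)=\delta_{ab}-\frac19$. The roots of $\fn$ are $\lambda_I=\sum_{a\in I}\lambda_a$ with $|I|=3,6$, and $\beta_a=\lambda_a+\sum_b\lambda_b$. Note that $(\beta_a,\lambda_b)=\delta_{ab}$. Root vectors are normalised by $E_{-\alpha}=E_\alpha^t$ and $\la E_\alpha,E_{-\alpha}\ra=1$, with $h_\alpha=[E_\alpha,E_{-\alpha}]$. The basis forms $e^I$ are the $E_{\lambda_I}$, and the bases of $\fe_3$ and $\fe_{-3}$ are $x^a=E_{\beta_a}$ and $\bar x_a=E_{-\beta_a}$.

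Any root vector satisfies $[x,[x,z]]=-2\la x,z\ra x$. Every non-zero element of $\fe_3$ is conjugate to a root vector and $\fe_3$ is abelian, so that
\begin{equation}\label{extremal}
[x,[x',z]]=-\la x,z\ra x'-\la x',z\ra x\qquad (x,x'\in\fe_3,\ z\in\fe)
\end{equation}

As in \cite{CSW}, the group is enlarged to $E_8\times\R^+$. The extra generator $\one$ acts as multiplication by $w$ on a representation of weight $w$, and $GL^+(8,\R)$ is embedded through
\begin{equation}
K^a{}_b=[x^a,\bar x_b]+\delta^a_b\,\one
\end{equation}
By (\ref{extremal}), $K^a{}_b$ sends $x^c$, taken with weight $-1$, to $\delta^c_b\,x^a$. Thus $\fe_3$ with weight $-1$ is $T^*$, and the singlet of weight one is $L$.

\subsection{The Torsion Map}

Define an equivariant map $\tau:\fe\otimes(\fe\oplus\R)\to{\rm Hom}(\fe,\fe\oplus\R)$ by
\begin{align}
\tau(x\otimes y)V&=\la x,V\ra y+\la y,V\ra x+[x,[y,V]]+\la[x,y],V\ra\one\nonumber\\
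\tau(x\otimes\one)V&=[x,V]+2\la x,V\ra\one\label{tau}
\end{align}
The Jacobi identity gives
\begin{equation}\label{skew}
\tau(x\otimes y-y\otimes x)=\tau([x,y]\otimes\one)
\end{equation}
For $x,x'\in\fe_3$ and $z\in\fe$,
\begin{equation}\label{kernel}
\tau(x\otimes x')=0,\qquad \tau\big(x\otimes([x,z]+\la x,z\ra\one)\big)=0
\end{equation}
The first of these is (\ref{extremal}). For the second, act with $z$ on $\tau(x\otimes x)=0$, and add (\ref{skew}) with $y=[x,z]$.

The symmetric square of $\fe$ is ${\bf 1}+{\bf 3875}+{\bf 27000}$, and $x^1\otimes x^1$ generates the last summand. Together with (\ref{skew}), this shows that the image $W$ of $\tau$ has
\begin{equation}\label{dimW}
\dim W\le 1+3875+248=4124
\end{equation}

Two consequences of (\ref{kernel}) will be needed. Taking $z=\bar x_c$ and polarising in $x$ shows that $\tau(\theta^c_{ab}\,x^a\otimes K^b{}_c)=0$ whenever $\theta^c_{ab}=\theta^c_{ba}$. Next, the brackets of $\fe_3$ with $\fe_{-2}$ and $\fe_{-1}$ are non-zero multiples of the wedge product of a 1-form with a 2-form and a 5-form. The tensors $\xi\otimes(\xi\wedge\sigma)$ span the kernel of the wedge product. Hence for $Y_a\in\fn$, the element $\tau(x^a\otimes Y_a)$ depends only on the 4-form and 7-form $G=e^a\wedge Y_a$ built from the $\fe_1$ and $\fe_2$ parts of $Y_a$. It will be written $\tau[G]$.

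\subsection{Decomposition under $Spin(16)$}

The Cartan decomposition is $\fe=\fk\oplus\fp$ with $\fk=\Lambda^2S$ and $S=\R^{16}$. Here $(\ep\wedge\eta)\zeta=\ep\,(\eta\cdot\zeta)-\eta\,(\ep\cdot\zeta)$, and for $x,y\in\fk$
\[
\la x,y\ra=\tfrac12{\rm tr}_S(xy),\qquad \la x,\ep\wedge\eta\ra=\eta\cdot x\ep
\]
The space $\fp$ is one half-spin representation, and the other will be called $J$. Clifford multiplication $\gamma(\ep)$ exchanges them, with $\gamma(\ep)^2=|\ep|^2$, and $\ep\wedge\eta$ acts as $\frac14[\gamma(\ep),\gamma(\eta)]$.

To $K=x\otimes y\in\fe\otimes\fk$ associate $A\in{\rm End}\,S$, $B\in{\rm Hom}(S,J)$ and $\omega\in\Lambda^4S$ by
\begin{equation}\label{ABw}
A=x_\fk\,y,\qquad B\ep=\gamma(y\ep)\,x_\fp,\qquad \omega=x_\fk\wedge y
\end{equation}
and extend linearly. Define $\omega(\ep,\eta)\in\fk$ by $\xi\cdot\omega(\ep,\eta)\zeta=\omega(\ep,\eta,\zeta,\xi)$. Then
\begin{align}
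\tau(K)(\ep\wedge\eta)={}&A\ep\wedge\eta+\ep\wedge A\eta+\omega(\ep,\eta)\nonumber\\
&+\tfrac12\big(\gamma(\eta)B\ep-\gamma(\ep)B\eta\big)+(\eta\cdot A\ep-\ep\cdot A\eta)\one\label{master}
\end{align}
To check this, put $V=\ep\wedge\eta$. If $x\in\fk$, then $[x,[y,V]]=xyV+Vyx-xVy-yVx$. The first two terms give $A\ep\wedge\eta+\ep\wedge A\eta$, and the last two combine with $\la x,V\ra y+\la y,V\ra x$ to give $\omega(\ep,\eta)$. The coefficient of $\one$ is ${\rm tr}(AV)$. If $x\in\fp$, then $\tau(K)V=\la y,V\ra x-[[y,V],x]$, and $[y,V]=y\ep\wedge\eta+\ep\wedge y\eta$ acts on $\fp$ as
\[
\eta\cdot y\ep+\tfrac12\big(\gamma(\ep)\gamma(y\eta)-\gamma(\eta)\gamma(y\ep)\big)
\]
which gives the $B$ term.

The triple $(A,B,\omega)$ is determined by $\tau(K)$. Indeed, suppose that (\ref{master}) vanishes for all $\ep,\eta$. The $\one$ term makes $A$ symmetric, total antisymmetrisation of the $\fk$ term gives $\omega=0$, and then $A=0$. For an orthonormal basis $s_p$ with $\gamma_p=\gamma(s_p)$, the $\fp$ term gives $\gamma_pBs_p=-\gamma_qBs_q$ for all $p\ne q$, so that $B=0$.

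Now let $U\subset S$ be a subspace of codimension at least three. \emph{The triples arising from $K\in\fe\otimes\Lambda^2U^\perp$ are exactly those with}
\begin{equation}\label{image}
A|_U=0,\qquad B|_U=0,\qquad \omega(U,U,U,\cdot)=0
\end{equation}
These conditions are necessary by (\ref{ABw}). For sufficiency, use a basis adapted to $U$, with $s_r,s_t\in U^\perp$ and with distinct letters denoting distinct indices.
\begin{itemize}
\item $K=(s_p\wedge s_q)\otimes(s_r\wedge s_t)$ has $A=0$, and these give every allowed $\omega$.
\item $K=(s_p\wedge s_r)\otimes(s_r\wedge s_t)$ has $\omega=0$ and $A=s_p\otimes s_t$. These give all allowed off-diagonal $A$, since a third index $r$ is always available.
\item $K=(s_r\wedge s_t)\otimes(s_r\wedge s_t)$ has $\omega=0$ and $A=-s_r\otimes s_r-s_t\otimes s_t$. These span the allowed diagonal $A$.
\item If $K=\sum_{r<t}x_{rt}\otimes(s_r\wedge s_t)$ with $x_{rt}=-x_{tr}\in\fp$, then $Bs_t=\sum_r\gamma_rx_{rt}$. Take $s_1,s_2,s_3\in U^\perp$, $\chi\in J$ and
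\[
x_{13}=\tfrac12\gamma_1\chi,\qquad x_{23}=\tfrac12\gamma_2\chi,\qquad x_{12}=\tfrac12\gamma_1\gamma_3\gamma_2\chi
\]
Then $Bs_3=\chi$, and $B$ kills the other basis vectors.
\end{itemize}

For $U=0$ all triples arise, and they form a space of dimension $256+2048+1820=4124$. Comparison with (\ref{dimW}) gives
\begin{equation}\label{Wiso}
W=\tau(\fe\otimes\fk)\cong{\rm End}\,S\oplus{\rm Hom}(S,J)\oplus\Lambda^4S
\end{equation}
Every element of $W$ therefore has components $(A,B,\omega)$ and obeys (\ref{master}).

\subsection{The Components of the Fluxes}

Under $Spin(8)\subset Spin(16)$, $S$ is the real non-chiral spinor. Let $\G_a$ be real symmetric gamma matrices and $\G_*=\G_1\cdots\G_8$. A slash denotes the Clifford image $e^I\mapsto\G_I$ of a form. The generator $E_\alpha-E_{-\alpha}$ acts on $S$ as $\frac12\G_\alpha$, where
\begin{equation}
\G_{\lambda_a-\lambda_b}=\G_{ab},\qquad \G_{\lambda_I}=\G_I,\qquad \G_{\beta_a}=\G_a\G_*
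\end{equation}
For $\fe_0$ and $\fe_1$ this is the standard spin-$\frac12$ representation \cite{DKN}. The rest follows by taking commutators, with a choice of the overall sign of the $x^a$.

Put $p_\alpha=E_\alpha+E_{-\alpha}$, so that $(E_\alpha)_\fk=\frac14\G_\alpha$ and $(E_\alpha)_\fp=\frac12p_\alpha$. Since $\G_\alpha^2=-1$, the eigenvalues of $E_\alpha-E_{-\alpha}$ on $\fp\oplus J$ have modulus at most 2. The vectors $h_\alpha+ip_\alpha$ and $\ep-i\G_\alpha\ep$ have eigenvalues $2i$ and $i/2$, so their Clifford product must vanish. This gives
\begin{equation}\label{ph}
\gamma(\ep)\,p_\alpha=\gamma(\G_\alpha\ep)\,h_\alpha
\end{equation}
(compare \cite{KN}). The $h_{\beta_a}$ span the Cartan subalgebra, so (\ref{ph}) shows that $\psi\mapsto\gamma(\psi_a)x^a_\fp$ maps $T^*\otimes S$ onto $J$. Both spaces have dimension 128, and they will be identified by this map. For any weight $\kappa$,
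\begin{equation}\label{hcomp}
\big(\gamma(\ep)h_\kappa\big)_a=2(\kappa,\lambda_a)\,\G_*\G_a\ep\qquad\mbox{(no sum)}
\end{equation}

Comparing (\ref{tau}) with (\ref{master}), $\tau(z\otimes\one)$ has $A=z_\fk$ and $B\ep=\frac12\gamma(\ep)z_\fp$. In particular
\begin{equation}\label{warpcomp}
\tau(x^b\otimes\one):\qquad A=\tfrac14\G_b\G_*,\qquad (B\ep)_a=\tfrac12\delta_{ab}\,\ep
\end{equation}

Next take $x=E_\beta$ and $y=E_\alpha$ with $(\alpha,\beta)=0$, so that $x_\fk,x_\fp$ commute with $y_\fk,y_\fp$. By (\ref{skew}),
\[
\tau(x\otimes y)=\tau(x\otimes y_\fk+y_\fp\otimes x_\fk)+\tau(x_\fp\otimes y_\fp)
\]
and the last term is symmetric in $x_\fp,y_\fp$. It has $B=0$, because it maps $\fk$ into $\fk\oplus\R$. It also has $A=0$, because the only constituent common to $S^2\fp={\bf1}+{\bf1820}+{\bf6435}$ and ${\rm End}\,S$ is the singlet, and $\la x_\fp,y_\fp\ra=0$. Then (\ref{ABw}) and (\ref{ph}) give
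\begin{equation}
A=\tfrac1{16}\G_\beta\G_\alpha,\qquad B\ep=\tfrac18\gamma(\G_\beta\G_\alpha\ep)\,h_{\alpha+\beta}
\end{equation}
This applies to $\tau[e^I]=\tau(x^c\otimes e^{I'})$, where $e^I=e^c\wedge e^{I'}$ and $|I|=4,7$. In this case $\G_\beta\G_\alpha=-\G_*\G_I$, and (\ref{hcomp}) gives
\[
(B\ep)_a=\tfrac14\Big(\delta_{a\in I}-\tfrac{|I|-1}{9}\Big)\G_a\G_I\ep
\]
For a 4-form $F$ and a 7-form $\tF$, with $\Phi=\sF-\stF$, the result can be written as
\begin{equation}\label{fluxcomp}
-\tau[F+\tF]:\qquad A=\tfrac1{16}\G_*(\sF+\stF),\qquad (B\ep)_a=\tfrac1{24}(3\Phi\G_a-\G_a\Phi)\ep
\end{equation}

\section{Extended Tangent Bundles and Extended Spin Bundles}\label{bundles}

\subsection{Twisting by the Fluxes}

Let $M$ be a connected oriented 8-manifold with a 4-form $F$ and a 7-form $\tF$ satisfying
\begin{equation}\label{bianchi}
dF=0,\qquad d\tF+\tfrac12F\wedge F=0
\end{equation}
The frame bundle of $M$ induces an $E_8\times\R^+$ bundle. On contractible patches $M_\rho$, choose potentials with $F=dC_\rho$ and $\tF=d\tilde C_\rho-\frac12C_\rho\wedge F$, and put $n_\rho=e^{-\tilde C_\rho}e^{-C_\rho}$. Modulo $\fe_3$,
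\[
n^{-1}\pa_an=-\pa_aC-\pa_a\tilde C-\tfrac12C\wedge\pa_aC
\]
so that in every patch
\begin{equation}\label{nflux}
\tau(x^a\otimes n_\rho^{-1}\pa_an_\rho)=-\tau[F+\tF]
\end{equation}
Let $P$ be the principal bundle obtained by regluing the induced bundle with $g_{\rho\sigma}=n_\rho n_\sigma^{-1}$. As $n_\sigma$ fixes $x^a$, it follows from (\ref{nflux}) that $\tau(x^a\otimes g_{\rho\sigma}^{-1}\pa_ag_{\rho\sigma})=0$. The same holds for the Jacobian of a change of coordinates, whose derivative is symmetric.

The extended tangent bundle $\cE$ is associated to $P$ by $\fe$ with weight one. In each patch
\begin{align}
\cE\sim{}& T\oplus\Lambda^2T^*\oplus\Lambda^5T^*\oplus(T^*\otimes\Lambda^7T^*)\nonumber\\
&\oplus(\Lambda^3T^*\otimes L)\oplus(\Lambda^6T^*\otimes L)\oplus(T^*\otimes L^2)
\end{align}
The $x^a$ span the sub-bundle $T^*\subset\cE^*$, and a section $V$ of $\cE$ has vector part $v^a=\la x^a,V\ra$.

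A generalised connection is locally $D=x^a\otimes\pa_a+\theta$, with $\theta$ in $\cE^*\otimes(\fe\oplus\R)$. Its torsion is $T(D)=\tau(\theta)$. This is a tensor, because $\tau$ kills the inhomogeneous terms in the transformation of $\theta$. An ordinary connection on $P$ is the special case $\theta=x^a\otimes\theta_a$.

\subsection{The Bracket}

Let $\mathcal A$ be the Atiyah algebroid of the $E_8$ bundle $P/\R^+$, whose sections are locally operators $u^a\pa_a+y$ with $y\in\fe$. The gauge parameters are sections of the bundle $\hat\cE=\mathcal A^*\otimes L$ of rank 256, which is an extension
\begin{equation}
0\to T^*\otimes L\to\hat\cE\to\cE\to0
\end{equation}
Locally $\hat V=(V,\Sigma)$, with $\Sigma=\Sigma_ax^a\in\fe_3$ and pairing $\Sigma_au^a+\la V,y\ra$. The generalised Lie derivative of \cite{HS} is
\begin{equation}\label{Lie}
\LL_{\hat V}=v^a\pa_a+[x^a,\pa_aV]+\la x^a,\pa_aV\ra\one+\Sigma
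\end{equation}
An ordinary connection $\nabla_a=\pa_a+\theta_a$ splits the extension, giving the tensor $\Sigma^\nabla_a=\Sigma_a+\la V,\theta_a\ra$, in which only the $\fe$ part of $\theta_a$ enters. Substituting in (\ref{Lie}) and using (\ref{tau}),
\begin{equation}\label{Liecov}
\LL_{\hat V}=\nabla_v+[x^a,\nabla_aV]+\la x^a,\nabla_aV\ra\one+\Sigma^\nabla-T(\nabla)V
\end{equation}
Each term on the right is globally defined, so $\LL_{\hat V}$ is an infinitesimal automorphism of $P$.

An infinitesimal automorphism $X=u^a\pa_a+\xi$ will be called a \emph{symmetry} if
\begin{equation}\label{sym}
\xi\cdot x^a=(\pa_bu^a)\,x^b,\qquad \tau(x^a\otimes\pa_a\xi)=0
\end{equation}
The first condition says that $X$ acts on $T^*\subset\cE^*$ as the Lie derivative along $u$. The variation of a generalised connection is then the tensor $X\cdot D=X\cdot\theta-x^a\otimes\pa_a\xi$, and the second condition says that
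\begin{equation}\label{Tcov}
\tau(X\cdot D)=X\cdot T(D)
\end{equation}
Every $\LL_{\hat V}$ is a symmetry: the first condition follows from (\ref{extremal}), and the second from (\ref{kernel}) and the symmetry of $\pa_a\pa_bV$.

The right-hand side of (\ref{Liecov}) is built from $\hat V$ and $\nabla$ by operations that commute with any symmetry $X$, and it does not depend on $\nabla$. Hence $[X,\LL_{\hat V}]=\LL_{X\hat V}$. Taking $X=\LL_{\hat V'}$ shows that $\hat V'\circ\hat V=\LL_{\hat V'}\hat V$ satisfies the Leibniz identity, so that $\hat\cE$ is a Leibniz algebroid over $M$.

\subsection{Generalised Metrics and Spinors}

Let $g$ be a Riemannian metric on $M$ and $\Delta$ a function. Acting with $e^{\Delta\one}n_\rho$ on the oriented orthonormal frames of $g$ reduces $P$ to $H_8=Spin(16)/\Z_2$, and this reduction is the generalised metric. A spin structure on $M$, which is assumed from now on, lifts it to $Spin(16)$. The extended spin bundle is the bundle with fibre $S$. Components will be taken in these frames, in which a section of $S$ is an ordinary spinor field. By (\ref{Wiso}), torsion-free $Spin(16)$ connections always exist.

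Let $D$ be any $Spin(16)$ connection, and let its torsion have components $(A,B,\omega)$. Writing $D\ep=\sum x\otimes\phi$, define
\begin{equation}\label{DSDJ}
\cD_S\ep=\sum x_\fk\,\phi-A\ep,\qquad \cD_J\ep=\sum\gamma(\phi)\,x_\fp-B\ep
\end{equation}
By (\ref{ABw}), these are unchanged when an element of $\cE^*\otimes\fk$ is added to $D$, so they are independent of $D$. By (\ref{Tcov}), \emph{they commute with every symmetry that preserves the generalised metric.}

To evaluate them, let $\nabla$ be the Levi-Civita connection of $g$, which has $T(\nabla)=0$. Its conjugate $D^0$ by $e^{\Delta\one}n_\rho$ is a global $Spin(16)$ connection. In the frames above, the 1-form $e^a$ is $e^\Delta x^a$, so that $D^0\ep=e^\Delta x^a\otimes\nabla_a\ep$. Using (\ref{nflux}),
\begin{equation}\label{T0}
T(D^0)=e^\Delta\big(\tau[F+\tF]-\pa_a\Delta\;\tau(x^a\otimes\one)\big)
\end{equation}
Then (\ref{warpcomp}) and (\ref{fluxcomp}) give
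\begin{align}
(\cD_J\ep)_a&=e^\Delta\,\cD_a\ep,\qquad \cD_a=\nabla_a+\tfrac12\pa_a\Delta+\tfrac1{24}(3\Phi\G_a-\G_a\Phi)\label{DJ}\\
\cD_S\ep&=-\tfrac14e^\Delta\G_*\big(\slashed\nabla+\slashed\pa\Delta-\tfrac14\sF-\tfrac14\stF\big)\ep\label{DS}
\end{align}

\section{Relation with Supersymmetry}\label{susy}

\subsection{The Killing Spinor Equations}

In the conventions of \cite{GP}, where $\G_{01\dots10}=1$ and $d{*\cF}+\frac12\cF\wedge\cF=0$, a Killing spinor of eleven-dimensional supergravity satisfies
\begin{equation}\label{KSE11}
\nabla_M\varepsilon+\tfrac1{24}(3\slashed\cF\G_M-\G_M\slashed\cF)\varepsilon=0
\end{equation}
(The sign of the 4-form is opposite to that in \cite{Hull}.) Consider the metric $e^{2\Delta}ds_3^2+g$, where $ds_3^2$ is Minkowski space or AdS$_3$, with the most general flux preserving its symmetries. Let $F$ and $\tF$ be the internal parts of $\cF$ and $*\cF$, so that $\slashed\cF=\sF-\stF=\Phi$. A \emph{background} will mean a set of data $(g,\Delta,F,\tF)$ obeying (\ref{bianchi}). If it has a Killing spinor of the form below, the remaining field equations follow \cite{MS,AS}.

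Take $\G_\mu=e^\Delta\gamma_\mu\otimes\G_*$ and $\varepsilon=e^{\Delta/2}\psi\otimes\ep$, with $\nabla_\mu\psi=-\frac12m\gamma_\mu\psi$. Here $m=0$ for Minkowski space, while for AdS$_3$ the radius is $1/|m|$ and the sign of $m$ is the chirality. The internal and external components of (\ref{KSE11}) are
\begin{equation}\label{KSE}
\cD_a\ep=0,\qquad e^\Delta\G_*Q\ep=\tfrac12m\ep,\qquad Q=\tfrac12\slashed\pa\Delta+\tfrac1{12}\sF+\tfrac16\stF
\end{equation}
where $\cD_a$ is the operator in (\ref{DJ}). Let $\cK_m$ be the space of solutions on $M$.

Since $\G^a\sF\G_a=0$ and $\G^a\stF\G_a=6\stF$, the operator in brackets in (\ref{DS}) equals $\G^a\cD_a+Q$. The Killing spinor equations therefore take the covariant form
\begin{equation}\label{KSEcov}
\ep\in\cK_m\quad\Longleftrightarrow\quad\cD_J\ep=0,\qquad \cD_S\ep=-\tfrac18m\ep
\end{equation}

\subsection{The Space of Killing Spinors}\label{count}

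The combination
\begin{equation}\label{tilde}
\tilde\nabla_a=\cD_a-\G_aQ=\nabla_a-\tfrac12\pa^b\Delta\,\G_{ab}+\tfrac18[\sF,\G_a]-\tfrac18\{\stF,\G_a\}
\end{equation}
is a metric connection on $S$, which extends the connection of \cite{Hull} to include $\Delta$ and $\tF$. On $\cK_m$ it satisfies $\tilde\nabla_a\ep=-\frac12me^{-\Delta}\G_a\G_*\ep$. The antisymmetric part of the matrix $\G_*Q$ is $\frac12\G_*\slashed\pa\Delta$. For $\ep\in\cK_m$ and $\ep'\in\cK_{m'}$, the bilinears $f=\ep\cdot\ep'$ and $w_a=\ep\cdot\G_a\G_*\ep'$ thus obey
\begin{equation}\label{fw}
\pa_af=\tfrac12(m-m')e^{-\Delta}w_a,\qquad w^a\pa_a\Delta=\tfrac12(m-m')e^{-\Delta}f
\end{equation}
Inner products within $\cK_m$ are therefore constant, as found in \cite{MS,BL}. If $m\ne m'$, then $f$ vanishes at each of its critical points, so that $f\equiv0$ when $M$ is closed.

In what follows, $\cK$ is either $\cK_m$, or else $\cK_m\oplus\cK_{-m}$ with $m\neq0$ and with the summands pointwise orthogonal. It has a basis $\ep_1,\dots,\ep_N$ that is orthonormal at every point, with $\ep_i\in\cK_{m_i}$. For $N\ge1$ there are three cases.
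\begin{enumerate}
\item $\Delta$ is not constant. At a point where $d\Delta\ne0$, (\ref{fw}) makes $\cK$ isotropic for the non-degenerate skew form $\slashed\pa\Delta\,\G_*$. Hence $N\le8$.
\item $\Delta$ is constant and $m\ne0$. Scale so that $\Delta=0$. The external Einstein equation is $12m^2=|F|^2+2|\tF|^2$, and (\ref{KSE}) gives
\[
\tfrac14Nm^2\le{\rm tr}\,Q^tQ=\tfrac19\big(|F|^2+4|\tF|^2\big)\le\tfrac83m^2
\]
Hence $N\le10$.
\item $\Delta$ is constant and $m=0$. The same Einstein equation gives $F=\tF=0$, and the Killing spinors are parallel.
\end{enumerate}

\section{Special Structures and Generalised Holonomy}\label{special}

\subsection{Intrinsic Torsion}

Orthonormal sections $\ep_1,\dots,\ep_N$ of $S$, spanning a sub-bundle $U$, reduce the structure group to $Spin(16-N)$. A $Spin(16)$ connection is compatible with this structure if $D\ep_i=0$. Compatible ordinary connections exist, and any two compatible connections differ by a section of $\cE^*\otimes\Lambda^2U^\perp$. The intrinsic torsion is the part of $T(D)$ that cannot be changed in this way \cite{CSW4}. For $N\le13$, (\ref{image}) shows that it consists precisely of
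\begin{equation}\label{int}
A\ep_i,\qquad B\ep_i,\qquad \omega(\ep_i,\ep_j,\ep_k,\cdot)
\end{equation}
The structure will be said to have \emph{constant singlet torsion} $(m_i,\Omega)$ if some compatible connection has
\begin{equation}\label{singlet}
A=\tfrac18\sum_im_i\,\ep_i\otimes\ep_i,\qquad B=0,\qquad \omega=\tfrac1{24}\Omega_{ijkl}\,\ep_i\wedge\ep_j\wedge\ep_k\wedge\ep_l
\end{equation}
with $m_i$ and $\Omega_{ijkl}$ constant. It is torsion-free if these constants vanish.

For any compatible connection, (\ref{DSDJ}) gives $\cD_S\ep_i=-A\ep_i$ and $\cD_J\ep_i=-B\ep_i$. Then by (\ref{KSEcov}),
\begin{equation}\label{KSEtors}
\ep_i\in\cK_{m_i}\quad\Longleftrightarrow\quad A\ep_i=\tfrac18m_i\ep_i,\qquad B\ep_i=0
\end{equation}
For $N\le2$ this accounts for all of (\ref{int}). For larger $N$, the 4-form remains to be determined.

\subsection{Supersymmetric Backgrounds}

The main result is the following.
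\begin{quote}\it
For any background, an orthonormal basis of $\cK$ defines a $Spin(16-N)$ structure with constant singlet torsion $(m_i,\Omega)$. The vector fields
\begin{equation}\label{vij}
v_{ij}^a=\tfrac14e^\Delta\,\ep_j\cdot\G^a\G_*\ep_i
\end{equation}
are Killing, and $\Omega$ is given in terms of the spinorial Lie derivative $\cL$ by
\begin{equation}\label{Omega}
\ep_l\cdot\cL_{v_{ij}}\ep_k=-\Omega_{ijkl}-\tfrac18(m_i+m_j)(\delta_{il}\delta_{jk}-\delta_{jl}\delta_{ik})
\end{equation}
Each $\cL_{v_{ij}}$ preserves $\Omega\in\Lambda^4\cK$. Conversely, if orthonormal spinors $\ep_i$ define a structure with constant singlet torsion $(m_i,\Omega)$, then $\ep_i\in\cK_{m_i}$.
\end{quote}

The converse is immediate from (\ref{KSEtors}). For the direct statement, consider first case 3 of section \ref{count}. There $D^0$ is compatible, it is torsion-free by (\ref{T0}), and the $v_{ij}$ are parallel, so everything holds with $\Omega=0$. In the other two cases $N\le10$, so that (\ref{int}) applies.

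Choose a compatible ordinary connection $\nabla'$, with torsion $T=(A,B,\omega)$. The section $V_{ij}=\ep_i\wedge\ep_j$ of $\cE$ is parallel for $\nabla'$, and its vector part is (\ref{vij}). Lift it to $\hat\cE$ by setting $\Sigma^{\nabla'}=0$, and let $\LL_{ij}$ be the resulting symmetry. Then (\ref{Liecov}) reduces to
\[
\LL_{ij}=\nabla'_{v_{ij}}-T(V_{ij})
\]
Now insert (\ref{KSEtors}) in (\ref{master}). The $\fp$ component and the $\one$ component both vanish, leaving
\begin{equation}\label{Lij}
\LL_{ij}=\nabla'_{v_{ij}}-\tfrac18(m_i+m_j)\,\ep_i\wedge\ep_j-\omega(\ep_i,\ep_j)
\end{equation}
The algebraic terms lie in $\fk$, so $\LL_{ij}$ preserves the generalised metric. It therefore commutes with $\cD_S$ and $\cD_J$, and by (\ref{KSEcov}) it maps each $\cK_{m_k}$ to itself.

Since $\cK$ contains all of $\cK_{m_k}$, the spinor $\LL_{ij}\ep_k$ is a combination of the $\ep_l$ with constant coefficients. Applying (\ref{Lij}) to $\ep_k$ shows that
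\begin{equation}
\omega(\ep_i,\ep_j)\ep_k=\Omega_{ijkl}\,\ep_l
\end{equation}
with $\Omega_{ijkl}=\omega(\ep_i,\ep_j,\ep_k,\ep_l)$ constant. The difference between $T$ and (\ref{singlet}) thus satisfies (\ref{image}), and it can be removed by adding a section of $\cE^*\otimes\Lambda^2U^\perp$ to $\nabla'$. This proves that the torsion is a constant singlet.

Next, the variation $\LL_{ij}\cdot\nabla'$ annihilates each $\ep_k$, because $\LL_{ij}\ep_k$ is again parallel. It therefore takes values in $\Lambda^2U^\perp$. By (\ref{Tcov}) and (\ref{image}), $\LL_{ij}\cdot\omega$ vanishes on $U$, which means that the action of $\LL_{ij}$ on $\cK$ preserves $\Omega$.

It remains to identify $\LL_{ij}$. By (\ref{Lie}), it is locally the ordinary Lie derivative along $v=v_{ij}$ plus an element of $\fn$. In the frames of the generalised metric it therefore has the form
\[
\nabla_v+(\nabla_av^b)K^a{}_b+v(\Delta)\one+\nu,\qquad \nu\in\fn
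\]
where $\nabla$ is the Levi-Civita connection. The algebraic part lies in $\fk$, which forces $\nu=0$, $\nabla_{(a}v_{b)}=0$ and $v(\Delta)=0$. Hence $v$ is Killing, and on spinors $\LL_{ij}=\nabla_v+\frac14\nabla_av_b\G^{ab}=\cL_v$. Then (\ref{Lij}) gives (\ref{Omega}), which completes the proof.

\subsection{Minkowski Backgrounds}

For $m=0$, the $\cL_{v_{ij}}$ act on $\cK$ by the matrices $t_{ij}\ep_k=-\Omega_{ijkl}\ep_l$. The condition that these preserve $\Omega$ is the fundamental identity for a 3-Lie algebra with a positive definite invariant metric. Such algebras are classified \cite{Nagy,Pap,GG}: the 4-form is
\begin{equation}\label{blocks}
\Omega=\mu_1{\rm vol}_1+\dots+\mu_k{\rm vol}_k,\qquad\mu_1,\dots,\mu_k\ne0
\end{equation}
where the ${\rm vol}$'s are the volume forms of mutually orthogonal 4-planes in $\cK$. If $k>0$, the background must be in case 1 of section \ref{count}. Thus $4k\le N\le8$ and $k\le2$.

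The number $k$ can be read off from the isometries. The span $\mathfrak r$ of the $v_{ij}$ is a Lie algebra, since $[v_{ij},v_{kl}]$ is found by acting with $t_{ij}$ on the two spinors in $v_{kl}$. Its action on $\cK$ has image $\so(4)^k$, and for the same reason the kernel is central. Hence
\begin{equation}\label{ralg}
\mathfrak r\cong\so(4)^k\oplus\mbox{(abelian)}
\end{equation}
In particular, the structure is torsion-free if and only if the $v_{ij}$ commute.

All torsion-free structures for the given generalised metric can now be found. By (\ref{KSEtors}), a torsion-free $Spin(16-r)$ structure is an orthonormal basis of some $r$-dimensional subspace $\cK'\subset\cK$. If $\Omega=0$, every subspace qualifies. Otherwise $r\le8$, and (\ref{int}) shows that $\cK'$ qualifies exactly when $\Omega(\cK',\cK',\cK',\cdot)=0$. By (\ref{blocks}), this holds if and only if $\cK'$ projects to a subspace of dimension at most two in each of the 4-planes. The largest such $\cK'$ has dimension $2k+(N-4k)$. Thus:
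\begin{quote}\it
A Minkowski background with exactly $N$ Killing spinors admits a torsion-free $Spin(16-r)$ structure if and only if $r\le N-2k$. For $N\le3$, the structure defined by all the Killing spinors is always torsion-free.
\end{quote}

\subsection{Backgrounds with Non-Vanishing Torsion}

The deformed M2-brane of \cite{CLP} (see also \cite{BBS}) provides an example with $k\ne0$. For $\mu\neq0$, let $H=1-\mu^2|y|^2$ on the ball in $\R^8$ where $H>0$, and take
\begin{gather}
e^{\Delta}=H^{-1/3},\qquad g=H^{1/3}dy^ady^a\nonumber\\
F=4\mu\,(dy^{1234}+dy^{5678}),\qquad \tF=\pa_aH\;\iota_{\pa_a}dy^{1\dots8}
\end{gather}
Then $d\tF=-16\mu^2dy^{1\dots8}=-\frac12F\wedge F$, so (\ref{bianchi}) holds. With $\Pi=\G_{1234}$ and $\slashed y=y^a\G_a$,
\begin{align}
Q&=\tfrac13\mu H^{-7/6}\big[\mu\slashed y(1-\G_*)+H^{1/2}\Pi(1+\G_*)\big]\\
H^{1/6}\tilde\nabla_a&=\pa_a-\tfrac12\mu^2H^{-1}\G_{ab}y^b(1-\G_*)+\tfrac12\mu H^{-1/2}[\Pi(1+\G_*),\G_a]
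\end{align}
For any constant $\chi$ with $\G_*\chi=-\chi$, both operators annihilate
\begin{equation}
\ep=(H^{1/2}-\mu\Pi\slashed y)\chi
\end{equation}
For $Q$, and for the positive chirality part of $\tilde\nabla_a\ep$, the two terms cancel directly. The negative chirality part is proportional to $(-y_a-\G_{ab}y^b+\G_a\slashed y)\chi=0$. These spinors have $|\ep|=|\chi|$, and there are no others because $\Delta$ is not constant. Thus $N=8$.

The coordinate components of (\ref{vij}) are
\begin{equation}
v^a_{ij}=\tfrac12\mu\sum_b\sigma_{ab}\,(\chi_j\cdot\Pi\G_{ab}\chi_i)\,y^b
\end{equation}
where $\sigma_{ab}$ is $1$ if $a,b\le4$, is $-1$ if $a,b\ge5$, and is zero otherwise. The twelve matrices $\Pi\G_{ab}$ that appear are linearly independent on negative chirality spinors, so the $v_{ij}$ span the rotations $\so(4)\oplus\so(4)$. By (\ref{ralg}), $k=2$. This background has eight Killing spinors, but no torsion-free $Spin(16-r)$ structure with $r>4$. It is singular where $H\to0$; smooth solutions with a non-centrally extended superalgebra are discussed in \cite{LM}.

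Smaller values of $N$ arise from quotients. Evaluating $\cL_{v_{ij}}$ at $y=0$ shows that the rotations act on $\chi$ in the spin representation, so the two 4-planes in (\ref{blocks}) are the eigenspaces $\Pi=\pm1$. Each $Spin(4)$ contains one $SU(2)$ that acts trivially on the plane $\Pi=-1$. These two $SU(2)$'s act on the plane $\Pi=1$, identified with the quaternions, by $q\mapsto zqz'^{-1}$. Consider the subgroups
\[
\{(z,z):z\in\Z_3\},\qquad\{(z,z):z\in Q_8\},\qquad\{(z,z^2):z\in\Z_5\}
\]
where $Q_8$ is the quaternion group. Each preserves the fields and acts freely on the ball with its centre removed. Their fixed subspaces in the plane $\Pi=1$ have dimensions $2,1,0$, and the plane $\Pi=-1$ survives in each case. The quotients are therefore backgrounds with exactly $N=6,5,4$ global Killing spinors and $k=1$, so that the bound $N\le3$ above cannot be improved.

\begin{thebibliography}{99}

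\bibitem{Hitchin} N.~Hitchin, arXiv:math/0209099.
\bibitem{Gualtieri} M.~Gualtieri, arXiv:math/0401221.
\bibitem{Hull} C.~M.~Hull, arXiv:hep-th/0701203.
\bibitem{PW} P.~Pires Pacheco and D.~Waldram, arXiv:0804.1362.
\bibitem{CSW} A.~Coimbra, C.~Strickland-Constable and D.~Waldram, arXiv:1112.3989; arXiv:1212.1586.
\bibitem{CSW4} A.~Coimbra, C.~Strickland-Constable and D.~Waldram, arXiv:1411.5721.
\bibitem{CS} A.~Coimbra and C.~Strickland-Constable, arXiv:1606.09304.
\bibitem{CSAdS} A.~Coimbra and C.~Strickland-Constable, arXiv:1504.02465; arXiv:1710.04156.
\bibitem{OO} J.~O'Connor and D.~Osten, arXiv:2606.26504.
\bibitem{HS} O.~Hohm and H.~Samtleben, arXiv:1406.3348.
\bibitem{HS2} O.~Hohm and H.~Samtleben, arXiv:1805.03220; arXiv:1903.02821.
\bibitem{CR} M.~Cederwall and J.~A.~Rosabal, arXiv:1504.04843.
\bibitem{Rovere} D.~Rovere, arXiv:2608.29541.
\bibitem{BS} A.~Baguet and H.~Samtleben, arXiv:1607.03119.
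\bibitem{GM} M.~Galli and E.~Malek, arXiv:2206.03507.
\bibitem{MS} D.~Martelli and J.~Sparks, arXiv:hep-th/0306225.
\bibitem{BL} E.~M.~Babalic and C.~I.~Lazaroiu, arXiv:1505.02270.
\bibitem{Ashmore} A.~Ashmore, arXiv:2209.10680.
\bibitem{AS} A.~Ashmore and S.~Sethi, arXiv:2610.12439.
\bibitem{LM} H.~Lin and J.~Maldacena, arXiv:hep-th/0509235.
\bibitem{dMF} P.~de Medeiros and J.~Figueroa-O'Farrill, arXiv:2612.06484.
\bibitem{DKN} S.~de Buyl, M.~Henneaux and L.~Paulot, arXiv:hep-th/0506009; T.~Damour, A.~Kleinschmidt and H.~Nicolai, arXiv:hep-th/0512163.
\bibitem{KN} A.~Kleinschmidt and H.~Nicolai, arXiv:1307.0413.
\bibitem{GP} J.~P.~Gauntlett and S.~Pakis, arXiv:hep-th/0212008.
\bibitem{Nagy} P.-A.~Nagy, arXiv:0712.1398.
\bibitem{Pap} G.~Papadopoulos, arXiv:0804.2662.
\bibitem{GG} J.~P.~Gauntlett and J.~B.~Gutowski, arXiv:0804.3078.
\bibitem{CLP} M.~Cveti\v c, H.~L\"u and C.~N.~Pope, arXiv:hep-th/0203082.
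\bibitem{BBS} K.~Becker, M.~Becker and R.~Sriharsha, arXiv:hep-th/0308014.

\end{thebibliography}
\end{document}
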